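\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\oV}{\overline{\mathcal V}}
\newcommand{\cG}{\mathcal G}
\newcommand{\opi}{\overline\pi}
\newcommand{\sH}{{}^s\mathrm H}
\newcommand{\cH}{\check{\mathrm H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
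\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ep}{\varepsilon}

\title{\bf Integral RFCs on thin compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ionel and Parker proved that a Fredholm thin compactification has a relative fundamental class (RFC) in \v Cech homology. We show that their RFC is induced by a unique integral class of the whole family, in bivariant homology. The RFC therefore lifts to Steenrod homology over $\Z$ and extends to families with any number of parameters. Only $C^1$ regularity is needed, and the Fredholm structure on the singular locus is replaced by a sequence of inequalities on the cohomology of its fibers. We prove that each inequality is sharp, and determine how many are needed for $m$-parameter families. In particular, thinness over generic points and paths does not suffice for a Steenrod RFC, while thinness over generic points, paths and discs does.
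\end{abstract}

\maketitle

A moduli problem in gauge theory or Gromov--Witten theory usually comes with a Banach manifold $\cP$ of parameters. The solutions for all parameter values form a Banach manifold $\M$, the projection $\pi$ is Fredholm of some index $d$, and a compactness theorem provides a diagram
\begin{equation}\label{0.1}
\begin{gathered}
\xymatrix@=6mm{\M\, \ar@{^{(}->}[r]\ar[dr]_{\pi} & \oM\ar[d]^{\opi}\\ & \cP}
\end{gathered}
\end{equation}
in which $\M$ is open in $\oM$ and $\opi$ is proper. One wants a fundamental class on every fiber $\oM_p$, regular or not, with no gluing theorem along the singular locus $\cS=\oM\setminus\M$.

Ionel and Parker obtained such classes in \cite{IP1, IP2}. The main result of \cite{IP2}, Theorem~2.3, assumes that $\pi$ is relatively oriented and $C^l$ with $l>\max(d+1,0)$. It also assumes that $\cS$ is covered by countably many Fredholm families of index at most $d-2$, through maps that are locally injective or locally Lipschitz. Its conclusion is the existence and uniqueness of a \emph{relative fundamental class} (RFC), a system of \v Cech classes in the groups $\cH_d(\oM_p)$ that is consistent along paths. The proof starts with Steenrod classes on generic fibers, and passes to \v Cech homology in order to take a limit. This leaves three questions.
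\begin{enumerate}\setlength{\itemsep}{3pt}
\item Does the RFC exist in integral Steenrod homology, which is exact and retains the $\lim^1$ information that \v Cech homology discards?
\item Is there a class of degree $d+m$ for every $m$-parameter subfamily?
\item What hypothesis on $\cS$ is really needed?
\end{enumerate}
We answer these in terms of the sets $\cP_q=\{p\in\cP\mid \cH^q(\cS_p;\Z)\neq0\}$ and the inequalities
\begin{equation}\label{Tq}
\codim\cP_q\ \ge\ q-d+2. \tag{$T_q$}
\end{equation}
These involve only the fibers of $\cS$, one at a time. We call $\oM$ \emph{$k$-thin} if \eqref{Tq} holds for all $q<d+k$. Roughly, this means that $\cS$ has codimension two over generic simplices of dimension at most $k$.

\medskip

There are three parts and one appendix.

\smallskip
{\sc Part 1.} Section~\ref{s1} constructs the orientation class of a $C^1$ Fredholm map. Section~\ref{s2} proves a vanishing lemma for sheaves on $\cP$, and shows that every Fredholm thin compactification is $\infty$-thin (Proposition~\ref{fredholm}). Neither step uses the Sard--Smale theorem, which is not available at this regularity.

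\smallskip
{\sc Part 2.} Section~\ref{s3} contains the main result, Theorem~\ref{main}. If $\oM$ is $\infty$-thin, the orientation class of $\M$ extends to exactly one class
$$[\oM/\cP]\in\Hom\big(R\opi_*\Z,\ \Z_\cP[-d]\big).$$
If $\oM$ is only $k$-thin, integral fundamental classes exist over all oriented manifolds of dimension at most $k-1$ mapping to $\cP$. In particular, the three inequalities $(T_{d-1})$, $(T_d)$, $(T_{d+1})$ produce an RFC in integral Steenrod homology. Theorem~\ref{mainF} deduces a strengthening of the Ionel--Parker theorem in both hypothesis and conclusion. Corollary~\ref{cutdown} proves over $\Z$ the cutdown formula that \cite{IP2} obtains over $\Q$.

\smallskip
{\sc Part 3.} One might hope that every relatively thin family in the sense of \cite{IP2}, where only points and paths are tested, has a unique Steenrod RFC. Section~\ref{s4} disproves both halves of this statement, and shows that the numerical bounds in Theorem~\ref{main} are optimal for every $d\ge0$. No inequality \eqref{Tq} can be weakened (Proposition~\ref{radial}). A $k$-thin family need not have a class over a $k$-manifold, and a relatively thin family need not have a Steenrod RFC (Theorem~\ref{sharp}). Finally, there is a Fredholm thin compactification whose \v Cech RFC is identically zero and whose Steenrod RFC is not (Theorem~\ref{phantom}). Thus the lift carries new information, and uniqueness must be formulated for the class of the whole family.

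\smallskip
Appendix~\ref{sA} collects the sheaf theory and dimension theory that we use.

\medskip

The closest earlier work is \cite{IP1, IP2}. We take from it the setting and the idea of extending a class across a set of codimension two by an exact sequence; for pseudo-cycles that idea appears in \cite{Sw}. Bivariant homology is due to Fulton and MacPherson \cite{FM}. Relative virtual classes in bivariant groups are familiar when the entire compactified space has an obstruction theory, as in Pardon's work \cite{Pd2}, and sheaves are central to \cite{Pd1}. The inequalities \eqref{Tq} have the form of the support condition for perverse sheaves \cite{BBD}, although our sheaves are not constructible and our base may be infinite-dimensional. Our notion of codimension comes from the theory of homological $Z_n$-sets \cite{BCK}. A degree for $C^1$ Fredholm maps of index zero is constructed in \cite{BF}. Solenoids are the classical spaces on which Steenrod and \v Cech homology differ.

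\medskip

Banach manifolds are $C^1$, separable and metrizable, of finite or infinite dimension. An $m$-manifold is a second countable topological manifold without boundary. All maps are continuous, and coefficients are in $\Z$ unless stated otherwise. References to \cite{IP2} follow the numbering of its July 2018 version.

\section{Bivariant classes and Fredholm families}\label{s1}

Fix a diagram \eqref{0.1}. We assume that $\pi$ is a $C^1$ Fredholm map of index $d\in\Z$ between Banach manifolds, that the line bundle $\det d\pi$ is oriented, that $\oM$ is metrizable and contains $\M$ as an open subset, and that $\opi$ is proper. We refer to such a diagram as a \emph{compactified family of index $d$}.

\subsection{Bivariant homology.} Let $f:X\to B$ be separated and locally proper (see \S\ref{sheaves}). For example, $X$ could be any locally closed subset of $\oM$, with $B=\cP$. Set
\begin{equation}\label{biv}
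H_j(X/B)=\Hom\big(Rf_!\Z_X,\ \Z_B[-j]\big),
\end{equation}
where $\Hom$ is taken in the derived category of sheaves of abelian groups on $B$. The facts listed in \S\ref{sheaves} give the following properties.
\begin{itemize}\setlength{\itemsep}{3pt}
\item Each closed set $A\subseteq X$ has a long exact sequence
$$\cdots\to H_j(A/B)\to H_j(X/B)\xrightarrow{\rho}H_j\big((X\setminus A)/B\big)\xrightarrow{\partial}H_{j-1}(A/B)\to\cdots.$$
\item Each map $\sigma:B'\to B$ induces $\sigma^*:H_j(X/B)\to H_j(X_\sigma/B')$, where $X_\sigma=B'\times_BX$. This is functorial in $\sigma$ and commutes with the restriction $\rho$. We write $\theta_b$ for the pullback of a class $\theta$ to a point $b$.
\item If $B$ is an oriented $m$-manifold, then \eqref{biv} is Steenrod homology:
\begin{equation}\label{overB}
H_j(X/B)=\sH_{j+m}(X).
\end{equation}
\end{itemize}

Consistency along paths is built into these groups.

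\begin{lemma}\label{path}
Let $X\to[0,1]$ be a proper map from a metrizable space, and let $X^\circ$ be the part over $(0,1)$. For $\theta\in H_d(X/[0,1])$, the restriction $\theta^\circ\in\sH_{d+1}(X^\circ)$ satisfies
$$\partial\theta^\circ=\pm(\theta_1-\theta_0)\quad\text{in }\sH_d(X_0\sqcup X_1).$$
In particular, $\theta_0$ and $\theta_1$ have the same image in $\sH_d(X)$.
\end{lemma}

\begin{proof}
Every complex $F$ on $[0,1]$ has a functorial triangle $F_{(0,1)}\to F\to F_{\{0,1\}}$, and $\theta$ induces a morphism between two such triangles. Applying $R\Gamma$ gives a commutative square
$$\xymatrix@R=6mm{R\Gamma(X_0)\oplus R\Gamma(X_1)\ar[r]\ar[d]_{\theta_0\oplus\theta_1}&R\Gamma_c(X^\circ)[1]\ar[d]^{\theta^\circ}\\ \Z^2[-d]\ar[r]&\Z[-d].}$$
The lower map is the coboundary of the pair $([0,1],\{0,1\})$, which is $(a,b)\mapsto\pm(b-a)$. This proves the formula, and the last statement follows by exactness.
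\end{proof}

\subsection{The orientation class.} Fix a chart of $\cP$ with values in a Banach space $E$. Near any point of $\M$ lying over this chart, the inverse function theorem gives a splitting $E=E_0\oplus\R^r$ and $C^1$ coordinates $(x,u)\in E_0\times\R^{r+d}$ in which
\begin{equation}\label{normal}
\pi(x,u)=\big(x,\ g(x,u)\big)
\end{equation}
for a $C^1$ map $g$ with values in $\R^r$ (cf.\ \cite{Sm}).

If $\sigma:B\to\cP$ is a $C^1$ map from an oriented $m$-manifold, let $\M^{reg}_\sigma\subseteq\M_\sigma$ be the open set where $\sigma$ and $\pi$ are transverse. It is a $(d+m)$-manifold, oriented by $\det TB\otimes\det d\pi$. We always order products with the base first.

\begin{prop}\label{orient}
There is a unique class $[\M/\cP]\in H_d(\M/\cP)$ such that, for every such $\sigma$,
\begin{equation}\label{char}
\sigma^*[\M/\cP]\ \text{ restricts to the fundamental class of }\M_\sigma^{reg}.
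\end{equation}
\end{prop}

\begin{proof}
Call an open set $U\subseteq\M$ \emph{small} if it lies in the domain of coordinates \eqref{normal}, and put $n=r+d$. The map $(\pi,u)$ embeds $U$ in $\cP\times\R^n$ as the zero set of
$$s(x,y,u)=y-g(x,u)$$
on the open set $W$ of points $(x,y,u)$ with $(x,y)$ in the chart and $(x,u)\in U$. Since $(x,u,s)$ are coordinates on $W$, Lemma~\ref{duality} and the Thom isomorphism give
\begin{equation}\label{thom}
H_j(U/\cP)\cong H^{n-j}(W,W\setminus U)\cong H^{d-j}(U).
\end{equation}
The operator $d\pi$ has the same kernel and cokernel as $\partial_ug:\R^n\to\R^r$. Hence $\det d\pi=\det\R^n\otimes(\det\R^r)^*$ over $U$, and the relative orientation is a locally constant sign $\ep$. Let $\theta_U\in H_d(U/\cP)$ correspond to $\ep\, s^*\omega$, where $\omega$ is the standard generator of $H^r(\R^r,\R^r\setminus0)$.

By Lemma~\ref{duality}, $\sigma^*\theta_U$ is Poincar\'e dual in $W_\sigma$ to $\ep\,s_\sigma^*\omega$, where $s_\sigma$ is the pullback of $s$. Along $U_\sigma^{reg}$ the map $s_\sigma$ is transverse to $0$, so there $\ep\,s_\sigma^*\omega$ is the Thom class of the oriented submanifold $U^{reg}_\sigma$. Thus $\theta_U$ satisfies \eqref{char}.

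Next we show that $U\mapsto H_d(U/\cP)$ is a sheaf on $\M$. Abbreviate $H_j(U/\cP)$ to $h_j(U)$. The resolution of $\Z_{U\cup U'}$ by $\Z_{U\cap U'}\to\Z_U\oplus\Z_{U'}$ gives the Mayer--Vietoris sequence
$$h_{j+1}(U\cap U')\to h_j(U\cup U')\to h_j(U)\oplus h_j(U')\to h_j(U\cap U').$$
For an increasing union $U=\bigcup U_i$, the resolution of $\Z_U$ by $\bigoplus\Z_{U_i}\to\bigoplus\Z_{U_i}$ gives the Milnor sequence
$$0\to{\varprojlim}^1h_{j+1}(U_i)\to h_j(U)\to\varprojlim h_j(U_i)\to0.$$
By \eqref{thom}, $h_j$ vanishes on small sets for $j>d$. The first sequence extends this to finite unions of small sets. The second extends it to all open sets, because $\M$ is second countable. With $j=d$, the two sequences now give the sheaf axiom for finite covers and for increasing unions, and hence for all covers.

By \eqref{thom} this sheaf is locally constant, with local generator $\theta_U$. Suppose that a section $\theta$ defined near $z\in U$ satisfies \eqref{char}, and write $\theta=a\,\theta_U$ near $z$ with $a\in\Z$. Let $\sigma$ be the inclusion of a ball through $\pi(z)$ that is tangent to a complement of the image of $d\pi_z$. Then $z\in\M_\sigma^{reg}$, and \eqref{char} for $\theta$ and $\theta_U$ forces $a=1$. So the classes $\theta_U$ agree on overlaps and glue to a class $[\M/\cP]$, and no other class satisfies \eqref{char}.
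\end{proof}

\subsection{Relative fundamental classes.} We can now say what is to be constructed.

\begin{defn}\label{deffc}
A \emph{fundamental class over} a map $\sigma:B\to\cP$ is an element of $H_d(\oM_\sigma/B)$ whose restriction to $\M_\sigma$ is $\sigma^*[\M/\cP]$. When $\sigma$ is the identity, we call it a \emph{fundamental class over $\cP$}.
\end{defn}

Over an oriented $m$-manifold this is a class in $\sH_{d+m}(\oM_\sigma)$, by \eqref{overB}. The next definition is the Steenrod version of \cite[Definition~1.6]{IP2}.

\begin{defn}\label{defrfc}
A \emph{Steenrod RFC} assigns a class $\mu(\varphi)\in\sH_d(\oM_\varphi;\Z)$ to each map $\varphi:K\to\cP$ from a nonempty compact path-connected Hausdorff space, subject to two axioms.
\begin{itemize}\setlength{\itemsep}{3pt}
\item[{\bf A1.}] For each map $\psi:K'\to K$ between such spaces, the induced map $\oM_{\varphi\psi}\to\oM_\varphi$ takes $\mu(\varphi\psi)$ to $\mu(\varphi)$.
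\item[{\bf A2.}] If $p$ is a regular value of $\pi$ and $\sH_j(\cS_p)=0$ for all $j>d-2$, then $\mu(p)$ is the unique class $[\oM_p]$ that restricts to $[\M_p]$.
\end{itemize}
\end{defn}

\section{Codimension and thin families}\label{s2}

\subsection{Codimension.} The sets $\cP_q$ need not be closed, so we measure a set through its locally closed subsets.

\begin{defn}\label{defcodim}
A subset $\cZ\subseteq\cP$ has $\codim\cZ\ge c$ if the singular homology groups $H_i(V,V\setminus C)$ vanish for all $i<c$, whenever $V\subseteq\cP$ is open and $C\subseteq\cZ\cap V$ is closed in $V$.
\end{defn}

The condition is vacuous for $c\le0$, and passes to subsets of $\cZ$. It can be checked by general position (compare \cite{BCK}).

\begin{lemma}\label{genpos}
Let $c\ge1$. Suppose that, for every chart domain $V\subseteq\cP$, the maps $\Delta^{c-1}\to V$ that miss $\cZ$ are $C^0$-dense. Then $\codim\cZ\ge c$.
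\end{lemma}

\begin{proof}
By Mayer--Vietoris and the compactness of singular chains, it suffices to verify Definition~\ref{defcodim} when $V$ is a chart domain. Regard $V$ as an open subset of a Banach space $E$. A class in $H_i(V,V\setminus C)$ with $i<c$ is carried by a map $F:(K,L)\to(V,V\setminus C)$ from a finite simplicial pair with $\dim K\le i$.

Each simplex $\Delta$ of $K$ is a retract of $\Delta^{c-1}$, so $F|_\Delta$ can be approximated by maps that miss $C$. The difference is a small map $\Delta\to E$, and it extends to an equally small map $K\to E$. Missing $C$ on a given simplex is an open condition, so we can treat the simplices one after another. We obtain a map $K\to V\setminus C$ so close to $F$ that the linear homotopy is a homotopy of pairs. The class is therefore zero.
\end{proof}

The \emph{support} of a sheaf will mean the set of points with nonzero stalk; we do not take its closure. The following lemma replaces the limit argument of \cite{IP1,IP2}.

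\begin{lemma}\label{vanish}
\begin{enumerate}[(a)]
\item If the support of a sheaf $\cG$ on $\cP$ has codimension at least $c$, then $\Ext^i(\cG,\Z_\cP)=0$ for all $i<c$.
\item Let $F$ be a complex of sheaves on $\cP$, bounded below, such that the support of $\mathcal H^q(F)$ has codimension at least $q-d+2$ for every $q$. Then $\Hom(F,\Z_\cP[-j])=0$ for all $j\ge d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a set $\cZ$ with $\codim\cZ\ge c$. We use induction on $i$, for all sheaves $\cG$ supported in $\cZ$ at once; the case $i<0$ is trivial. A section $s\in\cG(V)$ has nonzero germ on a set $C_s\subseteq\cZ$ that is closed in $V$, and it defines a map $\Z_{C_s}\to\cG$. Taking all sections over all open sets gives an exact sequence
$$0\to\mathcal K\to\bigoplus_s\Z_{C_s}\to\cG\to0,$$
in which $\mathcal K$ is again supported in $\cZ$. We obtain an exact sequence
$$\Ext^{i-1}(\mathcal K,\Z_\cP)\to\Ext^i(\cG,\Z_\cP)\to\prod_sH^i(V,V\setminus C_s).$$
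For $i<c$, the left term vanishes by induction, and the right term vanishes by Definition~\ref{defcodim} and the universal coefficient theorem.

(b) For $j\ge d-1$ we have $q-j<q-d+2$, so (a) gives
$$\Hom\big(\mathcal H^q(F)[-q],\Z_\cP[-j]\big)=\Ext^{q-j}\big(\mathcal H^q(F),\Z_\cP\big)=0.$$
By induction on $q$, the conclusion holds for each truncation $\tau_{\le q}F$. The complex $F$ is the increasing union of its truncations, so there is a Milnor sequence
$$0\to{\varprojlim}^1\Hom\big(\tau_{\le q}F,\Z_\cP[-j-1]\big)\to\Hom\big(F,\Z_\cP[-j]\big)\to\varprojlim\Hom\big(\tau_{\le q}F,\Z_\cP[-j]\big)\to0.$$
Both outer terms vanish.
\end{proof}

\subsection{Thin families.} By base change, $\cP_q=\{p\mid\cH^q(\cS_p)\ne0\}$ is the support of $R^q\opi_*\Z_\cS$.

\begin{defn}\label{defthin}
Let $1\le k\le\infty$. A compactified family of index $d$ is \emph{$k$-thin} if $\codim\cP_q\ge q-d+2$ for all $q<d+k$.
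\end{defn}

The inequalities with $q\le d-2$ are vacuous, and nothing is assumed in degrees $q\ge d+k$. The fibers of $\cS$ may have infinite dimension. The next lemma explains the name. In it, a set of negative dimension is understood to be empty.

\begin{lemma}\label{simplices}
Suppose that, for each integer $i$ with $0\le i\le k$, the maps $\sigma:\Delta^i\to\cP$ with $\dim\cS_\sigma\le d-2+i$ are $C^0$-dense. Then $\oM$ is $k$-thin.
\end{lemma}

\begin{proof}
Given $q\ge0$ with $d-1\le q<d+k$, take $i=q-d+1$. Every fiber of $\cS$ over such a $\sigma$ has dimension less than $q$, so $\sigma$ misses $\cP_q$. Now apply Lemma~\ref{genpos}.
\end{proof}

\subsection{Fredholm covers.} The following condition relaxes \cite[Definition~2.1]{IP2}. It asks only for $C^1$ maps, and it restricts the covering maps only along fibers.

\begin{defn}\label{defcover}
A \emph{Fredholm cover} of $\cS$ consists of countably many $C^1$ Fredholm maps $\pi_\alpha:\cS_\alpha\to\cP$ of index $d_\alpha\le d-2$, together with maps $\varphi_\alpha:\cS_\alpha\to\oM$ over $\cP$, such that
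\begin{enumerate}[(i)]
\item the images of the $\varphi_\alpha$ cover $\cS$, and
\item the restriction of $\varphi_\alpha$ to each fiber of $\pi_\alpha$ is locally injective, or is locally Lipschitz with respect to the charts of $\cS_\alpha$ and some metric on the fiber of $\oM$.
\end{enumerate}
\end{defn}

By \S\ref{dimension}, condition (ii) implies that
\begin{equation}\label{noraise}
\dim\varphi_\alpha(K)\le\dim_HK\quad\text{for every compact subset $K$ of a fiber of $\pi_\alpha$,}
\end{equation}
where $\dim_H$ is Hausdorff dimension computed in charts. This is all that we use.

\begin{prop}\label{fredholm}
If $\cS$ has a Fredholm cover, then $\oM$ is $\infty$-thin.
\end{prop}

\begin{proof}
Fix $q\ge\max(d-1,0)$ and put $i=q-d+1$. Let $V$ be a chart domain of $\cP$, regarded as an open subset of a Banach space $E$. By Lemma~\ref{genpos}, it suffices to show that the maps $\Delta^i\to V$ missing $\cP_q$ are dense.

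Cover each $\pi_\alpha^{-1}(V)$ by countably many subsets $D=D_0\times D_1$. Here $D_0\subseteq E_0$ and $D_1\subseteq\R^{r+d_\alpha}$ are closed balls in coordinates \eqref{normal} for $\pi_\alpha$, so small that $g$ is Lipschitz on $D$. Because $D_1$ is compact, $\pi_\alpha:D\to E$ is proper. Hence $Y=\varphi_\alpha(D)$ is proper over $E$, and Lemma~\ref{Fsigma} shows that
$$\cZ_D=\{p\in E\mid\dim Y_p\ge q\}$$
is an $F_\sigma$ set. If $p\in V$ lies in no $\cZ_D$, the countable sum theorem gives $\dim\cS_p<q$. Therefore
\begin{equation}\label{union}
\cP_q\cap V\subseteq\bigcup_D\cZ_D.
\end{equation}

Let $\tau:\Delta^i\to E$ be Lipschitz, and let $\Gamma_D$ be the set of $y\in E$ for which $\tau+y$ misses $\cZ_D$. Its complement is $\cZ_D-\tau(\Delta^i)$, which is $F_\sigma$ because $\tau(\Delta^i)$ is compact. We claim that the $G_\delta$ set $\Gamma_D$ is dense. Since $\tau$ can be replaced by any translate, it is enough to show that $\Gamma_D$ contains almost every $y\in\R^r$.

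Write $\tau=(\tau_0,\tau_1)$ according to $E=E_0\oplus\R^r$, and consider the Lipschitz map
$$G(t,u)=g(\tau_0(t),u)-\tau_1(t)\in\R^r$$
on the compact set $\tau_0^{-1}(D_0)\times D_1\subseteq\R^{i+r+d_\alpha}$. By the Eilenberg inequality, for almost every $y$ the set $G^{-1}(y)$ has Hausdorff dimension at most $i+d_\alpha\le q-1$, and is empty if $i+d_\alpha<0$. For each $t$, the fiber of $D$ over $\tau(t)+y$ is $\{(\tau_0(t),u)\mid G(t,u)=y\}$, which is a slice of $G^{-1}(y)$. By \eqref{noraise}, the fiber of $Y$ over $\tau(t)+y$ then has dimension at most $q-1$. This proves the claim.

By Baire's theorem, $\bigcap_D\Gamma_D$ is dense in $E$. Any map $\Delta^i\to V$ can be approximated by a piecewise affine map $\tau$. By \eqref{union}, arbitrarily small translates of $\tau$ miss $\cP_q$.
\end{proof}

\section{Existence of integral RFCs}\label{s3}

\subsection{The main theorem.} Lemma~\ref{vanish} now supplies both existence and uniqueness.

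\begin{theorem}\label{main}
Let $\oM\to\cP$ be a compactified family of index $d$.
\begin{enumerate}[(a)]\setlength{\itemsep}{3pt}
\item If $\oM$ is $\infty$-thin, it has a unique fundamental class $[\oM/\cP]$ over $\cP$. Its pullbacks are fundamental classes over all maps $\sigma:B\to\cP$.
\item If $\oM$ is $k$-thin, it has a fundamental class in $\sH_{d+m}(\oM_\sigma;\Z)$ over every map $\sigma$ from an oriented $m$-manifold with $m\le k-1$. For $m\le k-2$ there is a distinguished choice, and these choices are compatible with pullback.
\item If $\oM$ is $2$-thin, the distinguished classes over points determine a Steenrod RFC.
\end{enumerate}
In the $\infty$-thin case, the distinguished classes are the pullbacks of $[\oM/\cP]$.
\end{theorem}

\begin{proof}
Take the Godement resolution of $0\to\Z_\M\to\Z_{\oM}\to\Z_\cS\to0$ and apply $\opi_*$. This gives an exact sequence of complexes on $\cP$,
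$$0\to A_\M\to A\to F\to0,$$
representing $R\pi_!\Z$, $R\opi_*\Z$ and $R\opi_*\Z_\cS$. Suppose that $\oM$ is $k$-thin. Let $F'\subseteq F$ be the subcomplex $\tau_{\le d+k-1}F$, with $F'=F$ if $k=\infty$, and let $A'\subseteq A$ be its preimage. The sequence $0\to A_\M\to A'\to F'\to0$ gives an exact sequence
$$\Hom(F',\Z_\cP[-d])\to\Hom(A',\Z_\cP[-d])\to H_d(\M/\cP)\to\Hom(F',\Z_\cP[1-d]).$$
By Definition~\ref{defthin}, $F'$ satisfies the hypothesis of Lemma~\ref{vanish}(b), so both outer groups vanish. Hence $[\M/\cP]$ extends uniquely to a morphism
\begin{equation}\label{theta}
\theta':A'\to\Z_\cP[-d].
\end{equation}

(a) If $k=\infty$, then $A'=A$, and \eqref{theta} is the required class $[\oM/\cP]$. The second statement holds because pullback commutes with restriction.

(b) Assume $k<\infty$. The quotient $F''=A/A'=F/F'$ has cohomology only in degrees at least $d+k$. Let $\sigma:B\to\cP$ be a map from an oriented $m$-manifold. Then $R\Gamma_c(B,\sigma^*F'')$ also has cohomology only in degrees at least $d+k$. Since $\Z$ has injective dimension one, the duality \eqref{verdier} gives
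\begin{equation}\label{range}
\Hom(\sigma^*F'',\Z_B[-j])=\Hom\big(R\Gamma_c(B,\sigma^*F''),\Z[-j-m]\big)=0\quad\text{if }d+k>j+m+1.
\end{equation}
By base change, $\Hom(\sigma^*A,\Z_B[-d])=H_d(\oM_\sigma/B)$. So there is an exact sequence
$$\Hom(\sigma^*F'',\Z_B[-d])\to H_d(\oM_\sigma/B)\to\Hom(\sigma^*A',\Z_B[-d])\to\Hom(\sigma^*F'',\Z_B[1-d]).$$
By \eqref{range}, the last group vanishes if $m\le k-1$, and the first vanishes if $m\le k-2$. Thus $\sigma^*\theta'$ extends to $\sigma^*A$ in the first case, and extends uniquely in the second. Any extension is a fundamental class over $\sigma$, and the unique one is our distinguished class.

If $\psi:B'\to B$ is a map, the pullback of an extension of $\sigma^*\theta'$ is an extension of $(\sigma\psi)^*\theta'$. Uniqueness therefore gives compatibility with pullback. If $\oM$ is also $\infty$-thin, then $[\oM/\cP]$ restricts on $A'$ to $\theta'$ by the uniqueness of \eqref{theta}. This proves the final sentence of the theorem.

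(c) Take $k=2$, and let $\mu(p)\in\sH_d(\oM_p)$ be the distinguished class over $p$. If $p$ is a regular value, $\mu(p)$ restricts to $[\M_p]$ by \eqref{char}. This gives A2.

Given a path $\gamma:[0,1]\to\cP$, extend it to $\R$ by constants. By the proof of (b) with $m=1$, the pullback of $\theta'$ extends to a class over $\R$, which we restrict to $[0,1]$. By uniqueness for $m=0$, its values at the endpoints are $\mu(\gamma(0))$ and $\mu(\gamma(1))$. Lemma~\ref{path} shows that these have the same image in $\sH_d(\oM_\gamma)$.

Finally, for $\varphi:K\to\cP$ choose $z\in K$, and let $\mu(\varphi)$ be the image of $\mu(\varphi(z))$ under the inclusion of the fiber over $z$ into $\oM_\varphi$. Since $K$ is path-connected, the previous paragraph shows that this does not depend on $z$. Axiom A1 follows.
\end{proof}

Together with Proposition~\ref{fredholm}, this strengthens the main theorem of \cite{IP2}.

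\begin{theorem}\label{mainF}
A compactified family whose singular locus has a Fredholm cover has a unique fundamental class $[\oM/\cP]$, and $\mu(p)=[\oM/\cP]_p$ defines a Steenrod RFC. This applies to every Fredholm thin compactification in the sense of \cite{IP2}, and in that case the image of $\mu$ in \v Cech homology is the RFC of Ionel and Parker.
\end{theorem}

\begin{proof}
Only the last assertion remains. The natural transformation $\sH_d\to\cH_d$ takes $\mu$ to a system of \v Cech classes satisfying the naturality and normalization axioms of \cite{IP2}. By \cite[Theorem~2.3]{IP2} there is only one such system.
\end{proof}

\begin{rem}\label{rational}
The proof of Theorem~\ref{main} also works with coefficients in $\Q$. Because $\Q$ is injective, the range in \eqref{range} becomes $d+k>j+m$. Rational classes therefore exist for $m\le k$, and $1$-thinness suffices for a rational RFC. Theorem~\ref{sharp} shows that the loss of one parameter over $\Z$ is real.
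\end{rem}

\subsection{Invariants.} If $\oM$ is $\infty$-thin, applying $R\Gamma(\cP,\cdot)$ to $[\oM/\cP]$ gives an integral Gysin map
$$\opi_!:\cH^j(\oM)\to H^{j-d}(\cP).$$
Each map $\overline f:\oM\to N$ and each $\beta\in\cH^{d+m}(N)$ thus determine a class $\opi_!\overline f{}^*\beta\in H^m(\cP)$. By \eqref{overB}, its value on a closed oriented $m$-manifold $\sigma:B\to\cP$ is the pairing of the pullback of $\beta$ with $\sigma^*[\oM/\cP]\in\sH_{d+m}(\oM_\sigma)$. The invariants of \cite[Corollary~1.4]{IP2} are the case $m=0$.

\subsection{Cutdown families.} Let $N$ be a finite-dimensional $C^1$ manifold, and let $V\subseteq N$ be a closed cooriented submanifold of codimension $r$, with Thom class $u\in H^r(N,N\setminus V)$. Let $\overline f:\oM\to N$ be a map whose restriction $f$ to $\M$ is $C^1$ and transverse to $V$. Then $\oV=\overline f{}^{-1}(V)$, with $\cV=\oV\cap\M$ and the induced relative orientation, is a compactified family of index $d-r$.

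Regard $\overline f{}^*u$ as a morphism $\Z_{\oV}\to\Z_{\oM}[r]$. Composition with $R\opi_*$ of this morphism defines a cap product
$$\cap\,\overline f{}^*u:\ H_d(\oM/\cP)\to H_{d-r}(\oV/\cP).$$
It commutes with pullback and restriction, and over a manifold it is the usual cap product \cite[\S IX.3]{Iv}.

\begin{cor}\label{cutdown}
If $\oM$ and $\oV$ are $\infty$-thin, then $[\oV/\cP]=[\oM/\cP]\cap\overline f{}^*u$. In particular, for every $p\in\cP$,
$$[\oV/\cP]_p=[\oM/\cP]_p\cap\overline f{}_p^*u\quad\text{in }\sH_{d-r}(\oV_p;\Z).$$
\end{cor}

\begin{proof}
For $\sigma$ as in Proposition~\ref{orient}, $\cV_\sigma^{reg}$ is the part of $f^{-1}(V)$ in $\M_\sigma^{reg}$ along which $f|_{\M_\sigma^{reg}}$ is transverse to $V$. Its fundamental class is therefore the restriction of $[\M_\sigma^{reg}]\cap f^*u$. So $[\M/\cP]\cap f^*u$ satisfies \eqref{char} for $\cV$, and equals $[\cV/\cP]$. Now apply the uniqueness in Theorem~\ref{main}(a).
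\end{proof}

Under the hypotheses of \cite[Proposition~6.4]{IP2} both families have Fredholm covers, so that formula holds over $\Z$.

\section{Sharpness}\label{s4}

All examples in this section are smooth maps $\pi$ between finite-dimensional manifolds. Fix $d\ge0$, and let $L$ be a closed connected oriented smooth $d$-manifold.

\subsection{The inequalities.} A particular family may violate \eqref{Tq} and still have a fundamental class. As a general hypothesis, however, each inequality is optimal.

\begin{prop}\label{radial}
For each $q\ge\max(d-1,0)$ there is a compactified family of index $d$ with no fundamental class over $\cP$, which has $\codim\cP_q=q-d+1$ and satisfies $(T_{q'})$ for all $q'\ne q$. For $q=d-1$ and $q=d$, it has no Steenrod RFC.
\end{prop}

\begin{proof}
Put $n=q-d+1$. If $n=0$, let $\cP$ be a point, $\oM$ the closed $d$-ball and $\M$ its interior. Then $[\M]$ does not extend.

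If $n\ge1$, let $\cP=\R^n$ and
$$\oM=[0,\infty)\times S^{n-1}\times L,\qquad\opi(t,v,x)=tv,\qquad\cS=\{t=0\}.$$
Orient the fibers of $\M=(\R^n\setminus0)\times L$ by $L$. The locus $\cS$ is a closed $q$-manifold lying over the origin, which has codimension $n$. This gives the statements about the inequalities. Since $[0,\infty)$ is a factor, $\sH_*(\oM)=0$, so $[\M]$ does not extend. When $n=1$, the fibers over $1$ and $-1$ lie in different components of the preimage of $[-1,1]$, so their classes cannot be consistent.
\end{proof}

The case $n=0$, $d=3$ also shows that condition (ii) of Definition~\ref{defcover} cannot be deleted, since $S^2$ is a continuous image of $\R$.

\subsection{A solenoid with spheres attached.} Fix $k\ge1$, a base point $*\in S^k$, and a map $h:S^k\to S^k$ of degree $2$ fixing $*$. In the product $\prod_{n\ge1}S^k$, consider the solenoid
$$\Sigma=\{z\mid z_n=h(z_{n+1})\text{ for all }n\}$$
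and, for $i\ge1$, the sphere $\Sigma_i$ that is the image of the embedding
$$\iota_i(s)=\big(h^{i-1}(s),\dots,h(s),s,*,*,\dots\big).$$
A convergent sequence of points of $\Sigma_i$ with $i\to\infty$ has its limit in $\Sigma$. Hence
$$T=\Sigma\cup\bigcup_i\Sigma_i$$
is a compact metrizable space. It has dimension $k$ by the countable sum theorem. Write $*$ also for the point $(*,*,\dots)$. The subset of $T$ on which $z_n\ne h(z_{n+1})$ is exactly $\Sigma_n\setminus\{*\}$, so this set is open and closed in $T\setminus\{*\}$. Let $\kappa_n:T\to S^k$ be the map that equals $\iota_n^{-1}$ on $\Sigma_n$ and $*$ elsewhere.

Let $\omega$ generate $\cH^k(S^k,*)$. Define classes $x_n,y_n\in\cH^k(T,*)$ by pulling back $\omega$ by the coordinate $z_n$ and by $\kappa_n$, respectively. Put $a_n=1$ for odd $n$, and $a_n=0$ for even $n$.

\begin{lemma}\label{adic}
No homomorphism $\chi:\cH^k(T,*)\to\Z$ has $\chi(y_n)=a_n$ for all $n$.
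\end{lemma}

\begin{proof}
On $\Sigma_n$ we have $z_n=\kappa_n$ and $z_{n+1}=*$. Off $\Sigma_n$ we have $z_n=h(z_{n+1})$ and $\kappa_n=*$. The group $\cH^k(T,*)=\cH^k_c(T\setminus\{*\})$ splits accordingly, so
$$x_n=y_n+2x_{n+1}.$$
Iterating, we find that $\chi(x_1)\equiv1+4+\dots+4^{m-1}\pmod{4^m}$ for every $m$. Then $3\chi(x_1)+1$ is divisible by every power of $4$, which is impossible for an integer $\chi(x_1)$.
\end{proof}

\subsection{The number of parameters.} The range $m\le k-1$ in Theorem~\ref{main}(b) is exact, and so is the hypothesis of Theorem~\ref{main}(c).

\begin{theorem}\label{sharp}
For every $d\ge0$ and $k\ge1$ there is a compactified family of index $d$ over $\cP=\R^{k+1}$ with the following properties.
\begin{enumerate}[(a)]\setlength{\itemsep}{3pt}
\item It has $\codim\cP_{d+k}=k+1$ and satisfies \eqref{Tq} for all $q\ne d+k$. In particular, it is $k$-thin.
\item There is a map $\sigma$ from the open $k$-ball to $\cP$ over which it has no fundamental class.
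\item For $k=1$, it is relatively thin in the sense of \cite[Definition~1.5]{IP2}, but it has no Steenrod RFC, even if {\rm A2} is required only on a dense set.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a map $\beta:\R^k\to S^k$ of degree $1$ that equals $*$ on $\{|t|\ge1\}$. For $(t,s)\in\R^k\times\R$ set
$$b(t,s)=\begin{cases}\beta\big(t/(1-|s|)\big)&|s|<1,\\ *&|s|\ge1.\end{cases}$$
This is continuous away from the two poles $(0,\pm1)$, and equals $*$ outside the double cone $|t|+|s|<1$. For $i\ge1$ put $t_i=(2^{-i},0,\dots,0)\in\R^k$ and $\ep_i=2^{-i-2}$, and let
$$b_i(t,s)=b\big((t-t_i)/\ep_i,\ s/\ep_i\big).$$
The corresponding closed double cones $D_i$ are disjoint, have poles $p_i^\pm=(t_i,\pm\ep_i)$, and converge to the origin. Let $\cZ$ be the countable closed set consisting of $0$ and all $p_i^\pm$. Define $\psi:\cP\setminus\cZ\to T$ to be $\iota_i\circ b_i$ on each $D_i\setminus\cZ$, and $*$ elsewhere. The set
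$$X=\operatorname{graph}(\psi)\ \cup\ \bigcup_i\big(\{p_i^+,p_i^-\}\times\Sigma_i\big)\ \cup\ \big(\{0\}\times\Sigma\big)$$
is closed in $\cP\times T$, hence proper over $\cP$. Put
$$\oM=X\times L,\qquad\M=\operatorname{graph}(\psi)\times L\cong(\cP\setminus\cZ)\times L.$$

(a) The nonempty fibers of $\cS$ are $S^k\times L$ and $\Sigma\times L$. So $\cP_q\subseteq\cZ$ for all $q$, $\cP_q$ is empty for $q>d+k$, and $\cP_{d+k}$ contains the poles. Generic translates of an affine $k$-simplex miss the countable set $\cZ$, so $\codim\cZ\ge k+1$ by Lemma~\ref{genpos}. A point has codimension exactly $k+1$, and (a) follows.

(b) Choose a continuous function $f:[0,1]\to\R$, smooth on $(0,1]$, with
$$f(0)=0,\qquad f=2(1-a_i)\ep_i\ \text{ on }[2^{-i}-\ep_i,\,2^{-i}+\ep_i].$$
On the open unit ball $B\subseteq\R^k$ define $\sigma(t)=(t,f(|t|))$. Then $\sigma^{-1}(\cZ)=\{0\}$, so $\M_\sigma=(B\setminus0)\times L$. The image of $\sigma$ passes through the equator of $D_n$ if $a_n=1$, and misses $D_n$ if $a_n=0$. Hence the compactly supported map $b_n\circ\sigma:B\to S^k$ has degree $a_n$.

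Suppose that $\xi\in\sH_{d+k}(\oM_\sigma)$ is a fundamental class over $\sigma$. By \eqref{char} it restricts to $[\M_\sigma]$. The projection $\Psi:\oM_\sigma\to T$ equals $*$ outside a compact set, so it induces $\Psi^*:\cH^k(T,*)\to\cH^k_c(\oM_\sigma)$. Let $\nu$ be the pullback of the orientation class in $H^d(L)$, and set
$$\chi(\eta)=\langle\xi,\ \Psi^*\eta\cup\nu\rangle.$$
The map $\kappa_n\circ\Psi$ equals $b_n\circ\sigma$ on $\M_\sigma$, and is constant near the fiber over $0$. So $\Psi^*y_n$ is the extension by zero of the class $(b_n\circ\sigma)^*\omega\in\cH^k_c(\M_\sigma)$. It follows that $\chi(y_n)=\pm a_n$, with a sign independent of $n$. This contradicts Lemma~\ref{adic}.

(c) Let $k=1$. Between any two points of $\cP\setminus\cZ$, the paths that avoid $\cZ$ are dense, and over such a path $\oM$ is the product $[0,1]\times L$. So the family is relatively thin.

Suppose that $\mu$ satisfies A1, and satisfies A2 on a dense set. Using these paths, we see that $\mu(p)=[L]$ for all $p\notin\cZ$. Extend $\sigma$ to a path $\gamma:[-1,1]\to\cP$ by the same formula. By A1, the classes of its two end fibers have the same image in $\sH_d(\oM_\gamma)$. By exactness, their difference is $\partial\xi$ for some $\xi\in\sH_{d+1}(\oM_\sigma)$. On each of $(-1,0)\times L$ and $(0,1)\times L$, the class $\xi$ restricts to a multiple of the fundamental class, and $\partial\xi$ determines the multiples. Thus $\pm\xi$ restricts to $[\M_\sigma]$, contradicting (b).
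\end{proof}

\subsection{A class that \v Cech homology does not see.} The last example satisfies all the hypotheses of \cite{IP2}.

\begin{theorem}\label{phantom}
There is a Fredholm thin compactification of index $0$ over $\cP=\R^5$, in the sense of \cite[Definition~2.1]{IP2}, whose generic fiber is empty and for which
$$[\oM/\cP]_0\ne0\quad\text{in }\sH_0(\oM_0;\Z).$$
Its \v Cech RFC is identically zero, and it has more than one Steenrod RFC.
\end{theorem}

\begin{proof}
Take $k=1$, and embed the one-dimensional compactum $T$ in $S^3$. Choose a smooth function $\lambda:S^3\to[0,1]$ with zero set $\Sigma$, and a unit vector $e\in\R^5$. In $\R^5\times S^3\times[0,1]$ define
$$\cS=\{(\lambda(x)e,\,x,\,0)\mid x\in S^3\},\qquad\M=\bigsqcup_{i\text{ odd}}\{(2^{-i}v,\,\iota_i(z),\,2^{-i})\mid v\in S^4,\ z\in S^1\},$$
and let $\opi$ be the projection to $\R^5$. Each component of $\M$ is a copy of $S^4\times S^1$, with its standard smooth structure and orientation. The components accumulate only on $\{0\}\times\Sigma\times\{0\}\subseteq\cS$, so $\oM=\M\cup\cS$ is compact. The map $\pi$ is smooth of index $0$, and $\cS\cong S^3\to\R^5$ is smooth of index $-2$. This is a Fredholm thin compactification, and the image of $\opi$ is nowhere dense.

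Let $\gamma(t)=-te$ for $0\le t\le1$, and put $\theta=\gamma^*[\oM/\cP]$. The fiber of $\oM_\gamma$ over $0$ is $\Sigma$, and the fiber over $1$ is empty. Over $(0,1)$ the path is transverse to $\pi$, and the preimage consists of one circle for each odd $i$. By \eqref{char}, $\theta^\circ$ is the fundamental class of this union of circles.

If $\theta_0=0$, then Lemma~\ref{path} gives $\partial\theta^\circ=0$, so $\theta^\circ$ extends to a class $\xi\in\sH_1(\oM_\gamma)$. The second coordinate defines a map $\Psi:\oM_\gamma\to T$, which carries the $i$th circle homeomorphically onto $\Sigma_i$. Then $\chi(\eta)=\langle\xi,\Psi^*\eta\rangle$ satisfies $\chi(y_n)=\pm a_n$, with a sign independent of $n$. This contradicts Lemma~\ref{adic}, so $\theta_0\ne0$.

On the other hand, every fiber to which A2 applies is empty. So the zero assignment satisfies A1 and A2, in \v Cech homology and in Steenrod homology. In \v Cech homology it is the RFC, by \cite[Theorem~2.3]{IP2}. In Steenrod homology it differs from the RFC of Theorem~\ref{mainF}.
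\end{proof}

\appendix
\section{Sheaves and dimension}\label{sA}

\subsection{Sheaves.}\label{sheaves} A map $f:X\to B$ is \emph{locally proper} if every neighborhood of a point $x$ contains a neighborhood that maps properly to some neighborhood of $f(x)$. We use the following results of Schn\"urer and Soergel \cite[\S\S2, 4, 5, 7]{SS}, which hold for arbitrary topological spaces.
\begin{itemize}\setlength{\itemsep}{3pt}
\item Separated locally proper maps include separated proper maps and locally closed embeddings. They are closed under composition and base change.
\item For such maps, the functor $Rf_!$ on complexes bounded below is compatible with composition, commutes with arbitrary base change, and commutes with direct sums of sheaves. In particular, the stalk of $R^qf_!\Z$ at $b$ is $\cH^q_c(X_b)$.
\item If $f_!$ has finite cohomological dimension, then $Rf_!$ has a right adjoint $f^!$.
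\end{itemize}

For a locally closed set $C$, we write $\Z_C$ for the constant sheaf on $C$ extended by zero. If $C$ is closed in an open subset $V$ of a Banach manifold, then $\Ext^i(\Z_C,\Z)$ is the singular cohomology group $H^i(V,V\setminus C)$ (cf.\ \cite[\S III.1]{Br}). On an oriented $m$-manifold $B$, Verdier duality \cite[Chapter~III]{KS} reads
\begin{equation}\label{verdier}
\Hom(F,\Z_B[-j])=\Hom\big(R\Gamma_c(B,F),\Z[-j-m]\big).
\end{equation}
The group $\Hom(R\Gamma_c(X,\Z),\Z[-j])$ is the Borel--Moore homology of $X$ \cite[Chapter~IX]{Iv}. On compact metrizable pairs this is Steenrod homology \cite[\S5]{BM}, \cite{Mil}. By one-point compactification, the same holds for locally compact separable metrizable spaces. Together with \eqref{verdier}, this gives \eqref{overB}.

\begin{lemma}\label{duality}
Let $B$ be a Banach manifold or an $m$-manifold, and let $X$ be a closed subset of an open set $W\subseteq B\times\R^n$. There is an isomorphism
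$$H^{n-j}(W,W\setminus X)\cong H_j(X/B)$$
that commutes with pullback in $B$ and with restriction to open sets. If $B$ is an oriented $m$-manifold, it is Poincar\'e duality for $W$.
\end{lemma}

\begin{proof}
Let $f:B\times\R^n\to B$ be the projection. Base change from a point gives a trace isomorphism $Rf_!\Z\to\Z_B[-n]$, which commutes with pullback. The map in the lemma sends $\alpha:\Z_X\to\Z[n-j]$ to the composition of $Rf_!\alpha$ with the trace. It is an isomorphism provided that the adjoint $\Z[n]\to f^!\Z_B$ of the trace is one.

For a contractible open set $V\subseteq B$ and an open ball $D\subseteq\R^n$,
$$H^i(V\times D,f^!\Z_B)=\Hom(\Z_V[-n],\Z_B[i])=H^{i+n}(V).$$
This is zero unless $i=-n$, and then it is generated by the trace. So the adjoint is an isomorphism on stalks. The last statement holds because the trace of $B\times\R^n$ is the composition of the traces of $f$ and $B$.
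\end{proof}

\subsection{Dimension.}\label{dimension} We write $\dim$ for covering dimension, with $\dim\emptyset=-1$. For separable metrizable spaces we use these standard facts \cite{HW}.
\begin{itemize}\setlength{\itemsep}{3pt}
\item Dimension does not increase on passing to a subspace, and a countable union of closed sets of dimension at most $n$ has dimension at most $n$.
\item We have $\dim X\le\dim_HX$, and Lipschitz maps do not increase $\dim_H$.
\item If $X$ is compact, then $\cH^q(X)=0$ for $q>\dim X$.
\item A compact space of dimension $n$ embeds in $\R^{2n+1}$.
\end{itemize}
A locally injective map on a compact set is an embedding on each member of a finite closed cover. The first two facts therefore give \eqref{noraise}.

We also use a consequence of the Eilenberg inequality \cite[2.10.25]{Fe}. If $G$ is a Lipschitz map from a compact subset of $\R^a$ to $\R^r$, then for almost every $y$ the set $G^{-1}(y)$ has Hausdorff dimension at most $a-r$, and is empty if $a<r$.

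The last lemma is classical; we include its short proof.

\begin{lemma}\label{Fsigma}
If $Y\to E$ is a proper map of metric spaces and $q\ge0$, then $\{p\mid\dim Y_p\ge q\}$ is an $F_\sigma$ set.
\end{lemma}

\begin{proof}
Let $O_n$ be the set of $p$ such that $Y_p$ is covered by finitely many open subsets of $Y$ of diameter less than $1/n$, no $q+1$ of which have a common point. Proper maps are closed, so $O_n$ is open. If $p\in\bigcap O_n$, then the compact space $Y_p$ has dimension less than $q$.

Conversely, if $\dim Y_p<q$, then $Y_p$ has finite covers by arbitrarily small compact sets, no $q+1$ of which meet. Sufficiently small open neighborhoods of these sets in $Y$ have the same property, so $p\in\bigcap O_n$. Hence $\{p\mid\dim Y_p<q\}=\bigcap O_n$.
\end{proof}

\end{document}
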